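\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\classP}{\mathcal{P}}
\newcommand{\NP}{\mathcal{NP}}
\DeclareMathOperator{\ord}{ord}

\title[Partial sums and tropical prevarieties]{On partial sums and the
hardness of computing with tropical prevarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theobald proved that testing an intersection of tropical hypersurfaces for
nonemptiness is $\NP$-complete, and that testing it for being a tropical
variety or for being connected is co-$\NP$-hard. We give a short proof of this
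theorem, including all its restrictions on the input. A chain of quadratic
trinomials lists the subset sums of given integers, and each hardness statement
follows by appending at most two polynomials. For connectivity, the proof
lowers the degree bound from three to two, which answers a question of
Theobald.
\end{abstract}

\maketitle

\section{Introduction}

Finite intersections of tropical hypersurfaces, called tropical prevarieties,
are the solution sets of polynomial systems over the semiring $(\R,\min,+)$
(see \cite{ms} for background). Theobald \cite[Theorem~3.1]{theobald} showed
that three basic questions about them are hard: whether the prevariety is
nonempty, whether it is a tropical variety, and whether it is connected. The
first two are hard for polynomials of degree two, and the third for polynomials
of degree three. Linear prevarieties behave differently. They are always
connected \cite[Theorem~3.2]{theobald}, their nonemptiness is equivalent to
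mean payoff games \cite{gp}, and being a tropical linear variety can be decided
in singly exponential time \cite{gv}.

The proof in \cite{theobald} starts from 3-\textsc{Sat}. It cuts out the set
$\{0,1\}^n$ and then represents the clauses by quadrics. This takes a case
distinction on the number of positive literals, and auxiliary variables in the
case where no single quadric will do. The system is then modified in two
different ways for the other two questions. Shorter reductions from
3-\textsc{Sat}, with one unknown per literal, have since been given for related
solvability problems by Grigoriev and Shpilrain \cite[Proposition~1]{gs},
Grigoriev \cite[Proposition~4.1]{grigoriev}, and Akian, Allamigeon, Boyet and
Gaubert \cite[Proposition~1]{aabg}. These still have separate constructions for
variables and for clauses, and they do not treat the second and third question.

In this paper, we derive all three hardness results from one observation: a
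quadratic tropical trinomial can express that the difference of two coordinates
is either $0$ or a prescribed number. A chain of such conditions produces the
partial sums of an arbitrary subset of given integers, so no clauses have to be
encoded. The empty subset provides the extra point that is needed for
connectivity. For this reason no cubics occur, and we obtain the hardness of
connectivity for quadrics, which was left open in
\cite[Open problem~3.5]{theobald}.

Encoding \textsc{Subset Sum} by partial sums is a known idea. Our chain is the
tropical counterpart of a system of ordinary quadratic equations of Cifuentes
and Parrilo \cite[Example~1.1]{cp}, and it is close to Saxe's reduction from
\textsc{Partition} to embedding a weighted cycle in the line \cite{saxe}. From
\cite{theobald} we keep the linear programs that show membership in $\NP$, and
the plan of turning solutions into rays for the second question and adding a
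point for the third. Our contribution is to carry out this plan on the chain,
where each step takes a few lines.

Section~\ref{se:prelim} fixes the notation and proves the geometric facts we
need. The results are stated in Section~\ref{se:results} and proved in
Section~\ref{se:proofs}. Section~\ref{se:coefficients}, which is not needed for
these proofs, shows that the coefficients can be restricted to $0$ and $1$.

\section{Preliminaries}\label{se:prelim}

\subsection{Tropical geometry}

Write $x \oplus y = \min\{x,y\}$ and $x \odot y = x+y$. A \emph{tropical
polynomial} $f = \bigoplus_{\alpha \in \mathcal{A}} c_\alpha \odot x^\alpha$,
with $\mathcal{A} \subset \N_0^n$ finite, is the minimum of its \emph{terms}
$c_\alpha + \alpha_1 x_1 + \dots + \alpha_n x_n$. Its degree is the largest
value of $\alpha_1 + \dots + \alpha_n$ on $\mathcal{A}$. We omit a coefficient
$0$ in front of a nonconstant monomial. The \emph{tropical hypersurface}
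$\T(f)$ consists of the points of $\R^n$ at which two or more terms of $f$ are
minimal.

Let $K$ be the field of complex Puiseux series in $t$, which is algebraically
closed. The map $\ord : (K^*)^n \to \Q^n$ records the lowest exponent of $t$ in
each coordinate. For an ideal $I \subset K[x_1,\dots,x_n]$, let $V(I)$ be its
zero set in $(K^*)^n$. A \emph{tropical variety} is a set of the form
$\T(I) = \overline{\ord V(I)}$, where the closure is taken in $\R^n$.

We use Chevalley's theorem \cite[Theorem~3.16]{harris} in its simplest case:
the set of values of one coordinate on $V(I)$ is constructible in $K$, that is,
it is finite or has finite complement.

\begin{prop}\label{pr:varieties}
{\rm (a)} Every finite set $P \subset \Q^n$, including the empty set, is a
tropical variety.

{\rm (b)} If $P \subset \R^n$ is nonempty, then $P \times [0,\infty)$ is not a
tropical variety.
\end{prop}

\begin{proof}
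(a) Take the vanishing ideal of the finite set
$\{(t^{p_1},\dots,t^{p_n}) : p \in P\}$.

(b) Suppose that $P \times [0,\infty) = \T(I)$. On $V(I)$ the last coordinate
omits the infinitely many values $t^{-1}, t^{-2}, \dots$, so by Chevalley's
theorem it takes only finitely many values. Then the last coordinate also takes
only finitely many values on $\ord V(I)$, and hence on its closure. This is a
contradiction.
\end{proof}

\subsection{The geometry of a tropical trinomial}

For $a > 0$, let
\[
  q_a(u,v) \ = \ u^2 \,\oplus\, u \odot v \,\oplus\, a \odot v^2 .
\]
With $d = u-v$, subtracting $2v$ from the three terms leaves $2d$, $d$ and $a$.
The unique smallest of these is $2d$ for $d<0$, it is $d$ for $0<d<a$, and it
is $a$ for $d>a$. At $d=0$ and at $d=a$ the minimum occurs twice. Hence
\begin{equation}\label{eq:step}
  (u,v) \in \T(q_a) \quad \Longleftrightarrow \quad u - v \in \{0,a\} .
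\end{equation}
(The special case $q_1(u,0)$ is the polynomial used in \cite{theobald} to cut
out $\{0,1\}^n$.)

\subsection{Model of computation}

As in \cite{theobald}, we work with Turing machines, rational numbers are
written in binary, and polynomials are encoded densely. An absent monomial is
marked by the tropical zero $\infty$. A quadric in $n$ variables has $O(n^2)$
entries, so all the systems below can be written down in polynomial time.

We use two classical results. First, the feasibility of a system of rational
linear inequalities can be decided in polynomial time \cite{khachiyan}. Second,
\textsc{Subset Sum} is $\NP$-complete (\cite{karp}, \cite[Problem~SP13]{gj}).
An instance of this problem consists of positive integers $a_1,\dots,a_k,b$ in
binary. The question is whether there is a \emph{solution}, that is, a set
$S \subset \{1,\dots,k\}$ with $\sum_{j \in S} a_j = b$.

\section{Statement of problems and main results}\label{se:results}

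The following problems were introduced in \cite{theobald}. In each of them, an
instance consists of $n$, $m$, degree bounds $d_1,\dots,d_m$, and tropical
polynomials $f_1,\dots,f_m$ in $n$ variables which have rational coefficients
and respect these bounds. Put $X = \bigcap_{i=1}^m \T(f_i)$.

\medskip
\noindent
\textbf{Problem} \textsc{Tropical Intersection}: Is $X$ nonempty?

\smallskip
\noindent
\textbf{Problem} \textsc{Tropical Consistency}: Is $X$ a tropical variety?

\smallskip
\noindent
\textbf{Problem} \textsc{Tropical Connectivity}: Given that
$X \neq \emptyset$, is $X$ connected?

\smallskip
\noindent
\textbf{Problem} \#\textsc{Connected Components}: How many connected components
does $X$ have?
\medskip

\begin{thm}\label{th:main}
\textsc{Tropical Intersection} is $\NP$-complete. \textsc{Tropical Consistency}
and \textsc{Tropical Connectivity} are co-$\NP$-hard. All three problems are
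already hard for polynomials of degree at most~$2$. For \textsc{Tropical
Intersection} and \textsc{Tropical Connectivity}, one may require in addition
that $X$ is a tropical variety.
\end{thm}

This is \cite[Theorem~3.1]{theobald}, with degree $2$ in place of degree $3$
for connectivity. In particular, connectivity of an intersection of tropical
quadrics cannot be decided in polynomial time unless $\classP = \NP$. The same
construction also gives the counting result \cite[Theorem~3.3]{theobald}.

\begin{thm}\label{th:counting}
\#\textsc{Connected Components} is $\#\classP$-hard, already for polynomials of
degree at most~$2$.
\end{thm}

The polynomial time algorithms of \cite[Theorem~3.2]{theobald} are independent
of these statements, and we do not revisit them.

\section{Proofs of the results}\label{se:proofs}

\subsection{The prevariety of partial sums}

Fix an instance $a_1,\dots,a_k,b$ of \textsc{Subset Sum}. In $\R^{k+1}$, with
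coordinates $x_0,\dots,x_k$, let
\[
  W \ = \ \T(x_0 \oplus 0) \,\cap\,
          \bigcap_{i=1}^k \T\big(q_{a_i}(x_i,x_{i-1})\big) .
\]
By \eqref{eq:step}, a point lies in $W$ if and only if $x_0 = 0$ and
$x_i - x_{i-1} \in \{0,a_i\}$ for $1 \le i \le k$. So $W$ consists of the $2^k$
distinct points $p(S) \in \Z^{k+1}$ given by
\[
  p(S)_i \ = \sum_{j \in S,\ j \le i} a_j \, ,
  \qquad S \subset \{1,\dots,k\} .
\]
The last coordinate of $p(S)$ is $\sum_{j \in S} a_j$.

\subsection{Tropical intersection and tropical consistency}

\begin{lemma}\label{le:intersection}
\textsc{Tropical Intersection} is $\NP$-hard, even if all degrees are at most
$2$ and $X$ is a tropical variety.
\end{lemma}

\begin{proof}
The polynomial $x_k \oplus b$ imposes $x_k = b$, so
\begin{equation}\label{eq:P}
  P \ := \ W \cap \T(x_k \oplus b)
    \ = \ \{\, p(S) : S \text{ is a solution} \,\} .
\end{equation}
This set is nonempty if and only if there is a solution. It is a tropical
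variety by Proposition~\ref{pr:varieties}(a).
\end{proof}

\begin{lemma}\label{le:np}
\textsc{Tropical Intersection} belongs to $\NP$.
\end{lemma}

\begin{proof}
Choose two different terms of each $f_i$. The points at which, for every $i$,
both chosen terms are less than or equal to all terms of $f_i$ form a
polyhedron. It is described by a linear system of polynomial size, and $X$ is
the union of these polyhedra over all choices. Thus a choice with nonempty
polyhedron certifies $X \neq \emptyset$, and linear programming verifies it.
\end{proof}

\begin{lemma}\label{le:consistency}
\textsc{Tropical Consistency} is co-$\NP$-hard, even if all degrees are at
most~$2$.
\end{lemma}

\begin{proof}
Add a variable $y$ and the polynomial $x_0 \oplus y \oplus 0$ to the system
\eqref{eq:P}. Since $x_0 = 0$ on $P$, the new condition is that the minimum of
$0,y,0$ occurs at least twice, that is, $y \ge 0$. The new prevariety is
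therefore $P \times [0,\infty)$. By Proposition~\ref{pr:varieties} it is a
tropical variety if and only if $P$ is empty, that is, if and only if there is
no solution.
\end{proof}

\subsection{Connectivity}

\begin{lemma}\label{le:connectivity}
\textsc{Tropical Connectivity} is co-$\NP$-hard, even if all degrees are at
most $2$ and $X$ is a tropical variety.
\end{lemma}

\begin{proof}
On $W$, the polynomial $q_b(x_k,x_0)$ imposes $x_k \in \{0,b\}$. Since the
$a_j$ are positive, only the empty set has sum $0$. Hence
\begin{equation}\label{eq:C}
  W \cap \T\big(q_b(x_k,x_0)\big) \ = \ P \cup \{p(\emptyset)\} ,
\end{equation}
and $p(\emptyset) \notin P$ because $b > 0$. This finite set is nonempty, and
it is a tropical variety by Proposition~\ref{pr:varieties}(a). It is connected
if and only if it is a single point, that is, if and only if there is no
solution.
\end{proof}

Lemmas~\ref{le:intersection}--\ref{le:connectivity} together are
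Theorem~\ref{th:main}.

\subsection{Counting components}

\begin{proof}[Proof of Theorem~\ref{th:counting}]
By \eqref{eq:P}, the components of $P$ correspond bijectively to the solutions
of the \textsc{Subset Sum} instance. Counting the satisfying assignments of a
3-\textsc{Sat} formula is $\#\classP$-hard \cite{valiant}, and the textbook
reduction to \textsc{Subset Sum} \cite[Section~34.5.5]{clrs} preserves the
number of solutions.

We recall that reduction in order to verify the last claim. It uses decimal
numbers with one position for each variable and one for each clause, and
unspecified digits are $0$. Each literal gives a number with digit $1$ at its
variable and at the clauses containing it. Each clause gives two slack numbers,
with digits $1$ and $2$ at that clause. The target has digit $1$ at every
variable and digit $4$ at every clause. The digits in any position add up to at
most $6$, so there are no carries. A solution therefore selects exactly one
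literal of each variable. If $r \le 3$ of the selected literals lie in a given
clause, its slack numbers must supply $4-r$. This is impossible for $r=0$, and
possible in exactly one way for $r=1,2,3$.
\end{proof}

\section{Related aspects on the size of the coefficients}
\label{se:coefficients}

\textsc{Subset Sum} owes its hardness to large numbers, whereas the polynomials
constructed in \cite{theobald} have bounded coefficients. The standard device
of building constants by repeated doubling shows that nothing is lost in this
respect.

\begin{cor}
Theorems~\ref{th:main} and~\ref{th:counting} remain true if, in addition, the
coefficient of every term is required to be $0$ or $1$.
\end{cor}

\begin{proof}
Let $D$ be the set of positive integers of the form $\lfloor c/2^j \rfloor$
with $c \in \{a_1,\dots,a_k,b\}$ and $j \ge 0$. Its cardinality is at most the
length of the instance. Introduce a variable $z_c$ for each $c \in D$, together
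with the binomials
\[
  z_1 \oplus 1 \qquad \text{and} \qquad
  z_c \,\oplus\, (c \bmod 2) \odot z_{\lfloor c/2 \rfloor}^2
  \quad (c \in D,\ c \ge 2) .
\]
By induction on $c$, they say precisely that $z_c = c$ for all $c \in D$.
Replace $x_k \oplus b$ by $x_k \oplus z_b$. Replace each trinomial $q_a(u,v)$
by the two polynomials
\[
  u \,\oplus\, v \odot w \qquad \text{and} \qquad
  w^2 \oplus w \oplus z_a \, ,
\]
where $w$ is a new variable for each trinomial. The first imposes $w = u-v$,
and the second imposes $w \in \{0,a\}$ by the computation leading to
\eqref{eq:step}.

The conditions on $x_0,\dots,x_k$ are thus unchanged, and the new coordinates
are integers determined by $x_0,\dots,x_k$. So \eqref{eq:P} and \eqref{eq:C}
are replaced by finite sets of integer points of the same cardinalities, and
the proofs of Section~\ref{se:proofs} apply as before.
\end{proof}

\end{document}
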